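\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal{M}}

\title[Diffusions of different orders]{Mass controlled systems with diffusions of different orders: Critical exponents for global existence and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the reactions of a mass controlled reaction-diffusion system may grow when the species diffuse through operators $(-\Delta)^{s_i}$ whose orders are not all equal. Let $\alpha$ and $\beta$ be the largest and the smallest of the $s_i$. Solutions are global in every dimension if the growth rate is at most $1+\beta/\alpha$, the endpoint included. For each larger rate and each dimension $n\ge2$, some mass conserving system blows up. Thus the quadratic theory for equal orders breaks down as soon as two orders differ. The proof starts from a pointwise bound for the time integral of the solution, and reaches the endpoint through a duality argument and a Liouville lemma. For triangular systems of two species in which the consumed species has the higher order, the critical rate in dimensions $n>2\alpha$ is $\alpha/(\alpha-\beta)$, and blow-up occurs at this rate.
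\end{abstract}

\maketitle
\noindent{\small\textbf{Classification AMS 2020:} 35A01, 35B44, 35B53, 35K57, 35R11.}

\noindent{\small\textbf{Keywords:} Fractional reaction-diffusion systems; Mass control; Global existence; Blow-up; Time integration; Duality method.}

\section{Introduction and main results}

Species that spread by long jumps are modelled by fractional Laplacians. The order of the operator records how heavy the tails of the jumps are, so two reacting species have no reason to share it. For systems that preserve non-negativity and control the total mass, global existence has been studied extensively when all species have the same operator, up to a constant factor. Much less is known otherwise, because the basic estimates come from adding the equations and factoring out this operator. In this paper we find the exact admissible growth of the reactions when the orders differ. It does not depend on the dimension $n\geq 2$.

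\subsection{Problem setting and state of the art}
Let $m\ge2$, $d_i>0$ and $0<s_i\le1$, and write $\La_s=(-\Delta)^s$. We study the Cauchy problem for $u=(u_1,\dots,u_m)$,
\begin{equation}\label{System}
\left\{\begin{aligned}
\pa_tu_i+d_i\La_{s_i}u_i&=f_i(x,t,u), &&x\in\R^n,\ t>0,\\
u_i(x,0)&=u_{i,0}(x), &&x\in\R^n,
\end{aligned}\right.\qquad i=1,\dots,m.
\end{equation}
The data are non-negative, bounded and uniformly continuous, so periodic problems are included. Throughout the paper,
\[
\alpha:=\max_is_i,\qquad \beta:=\min_is_i,\qquad \beta<\alpha,\qquad |u|:=\sum_{i=1}^mu_i .
\]
We use the following assumptions.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} (Local Lipschitz continuity) The $f_i$ are continuous. On each set $\R^n\times[0,R]\times[0,R]^m$ they are bounded, and Lipschitz in $u$ uniformly in $(x,t)$.
\item\label{A2} (Quasi-positivity) $f_i(x,t,u)\ge0$ whenever $u\in\R^m_+$ and $u_i=0$.

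These two conditions give a non-negative solution on a maximal interval $[0,T_{\max})$.
\item\label{A3} (Mass control) There is $L\ge0$ such that $\sum_if_i(x,t,u)\le L(1+|u|)$ for $u\in\R^m_+$.

Positive weights in the sum can be removed by rescaling the unknowns.
\item\label{A4} (Growth) There are $K>0$ and $p_i\ge1$ such that $f_i(x,t,u)\le K(1+|u|^{p_i})$ for $u\in\R^m_+$.

Only an upper bound is required.
\end{enumerate}

\medskip
Global existence amounts to an $L^\infty$-bound on finite time intervals. Condition \eqref{A3} controls the local $L^1$-norm, and a standard bootstrap then covers the range $p_i<1+2\beta/n$. This range shrinks to linear growth as $n\to\infty$.

Far more is true when all orders are equal. For the Laplacian, quadratic systems are globally solvable in all dimensions. This goes back to Kanel \cite{Kan90} and was proved in growing generality in \cite{CGV19,Sou18,FMT20}; see also \cite{BDD25}. Superquadratic systems can blow up \cite{PS00,PS23}. Under a triangular structure, any polynomial growth is admissible \cite{HMP87,Pie10}. For a common fractional order, the triangular theory was extended in \cite{DLB24} and the quadratic theory in \cite{NT25}.

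For different orders, the duality method handles triangular systems when the species that are controlled first have the lower orders; see \cite{AAAKT14} for $\R^n$ and \cite{Dao25} for bounded domains. Related reversible systems are studied in \cite{DAK26}. With the opposite ordering, the duality estimate loses $2(\alpha-\beta)$ derivatives. This ordering is the one used for pattern formation in the fractional Gray--Scott model \cite{YZ26}. For systems with different orders and no triangular structure, we know of no earlier dimension-independent superlinear growth rate. We also know of no earlier example of blow-up caused by a difference of orders.

\subsection{Main results and key ideas}
The first two theorems identify the critical growth rate for \eqref{System}.

\begin{theorem}\label{Thm:global}
Let $n\ge1$. Assume \eqref{A1}--\eqref{A4} with
\begin{equation}\label{growth}
p_i\le1+\frac\beta\alpha\quad\text{if }s_i=\beta,\qquad\qquad p_i<1+\frac{s_i}\alpha\quad\text{if }s_i>\beta .
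\end{equation}
Then, for all non-negative, bounded, uniformly continuous data, \eqref{System} has a unique global mild solution, and it is bounded on $\R^n\times[0,T]$ for each $T>0$. In particular, this holds if $p_i=1+\beta/\alpha$ for all $i$.
\end{theorem}

\begin{theorem}\label{Thm:blowup}
Let $m=2$, $s_1=\alpha$, $s_2=\beta$, $d_1,d_2>0$, and
\[
p>1+\frac{2\beta}{\min\{n,2\alpha\}},\qquad\text{that is,}\quad p>1+\frac\beta\alpha\quad\text{if }n\ge2 .
\]
There is a smooth function $f(x,t,u)$ with $|f|\le K(1+u_2^p)$ such that $f_1=-f$, $f_2=f$ satisfy \eqref{A1}--\eqref{A4}, and \eqref{System} has a solution with smooth, positive, bounded data that blows up in finite time.
\end{theorem}

The third theorem treats triangular systems with the unfavourable ordering.

\begin{theorem}\label{Thm:triangular}
Let $m=2$, $s_1=\alpha$, $s_2=\beta$, $d_1,d_2>0$, and $p_\sharp:=\alpha/(\alpha-\beta)$.
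\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $n\ge1$. Assume \eqref{A1}--\eqref{A3} and
\begin{equation}\label{triangular}
f_1\le L(1+u_1),\qquad f_2\le\Phi(u_1)(1+u_2^p),
\end{equation}
where $\Phi$ is continuous and $1\le p<p_\sharp$. Then the conclusion of Theorem \ref{Thm:global} holds.
\item Let $n>2\alpha$. There is a locally Lipschitz function $f=f(u_1,u_2)$, independent of $(x,t)$, with $0\le f\le Ku_1u_2^{p_\sharp}$, such that \eqref{System} with $f_1=-f$, $f_2=f$ has a solution with smooth, positive, bounded data that blows up in finite time.
\end{enumerate}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item For $n\ge2$, all systems of growth rate $p$ are globally solvable if and only if $p\le1+\beta/\alpha$. This number is below $2$, so quadratic systems can blow up however close $\beta$ is to $\alpha$.
\item The example of Theorem \ref{Thm:blowup} becomes autonomous after two species are added; see Remark \ref{Rem:autonomous}.
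\item Theorem \textup{\ref{Thm:triangular}(i)} covers the Gray--Scott reactions $f_1=-u_1u_2^2+a(1-u_1)$, $f_2=u_1u_2^2-(a+b)u_2$, with $a,b\ge0$, whenever $\beta<\alpha<2\beta$.
\item As we understand it, \cite{AAAKT14} also announces global existence without any growth condition when the consumed species has the higher order. Theorem \textup{\ref{Thm:triangular}(ii)} shows that this cannot hold under the assumptions $f\ge0$ and $f(0,\cdot)=0$ alone.
\item For $n=1$ and $\alpha>1/2$ the threshold is $1+2\beta$, by Theorem \ref{Thm:blowup} and Remark \ref{Rem:L1}. We do not decide this endpoint. We also leave open the pure power $f=u_1u_2^p$ with $p\ge p_\sharp$, and general bounded domains.
\end{itemize}
\end{remark}

Our starting point is the strategy used by Yang and Tang \cite{YT24} for volume-surface systems, which builds on Morgan \cite{Mor90}: bound the time integral of the solution in $L^\infty$, then feed this bound into a duality argument. Suppose for simplicity that $\sum_if_i\le0$. Adding the equations and integrating in time gives
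\[
|u(t)|+\sum_id_i\La_{s_i}\int_0^tu_i\,dt'\le|u_0| .
\]
No operator can be factored out. However, $\La_\alpha^{-1}\La_{s_i}$ is formally a positive operator for every $i$. With $\Sigma=\La_\alpha^{-1}|u|$ we therefore expect
\begin{equation}\label{formal}
\Sigma(t)+\sum_id_i\,(-\Delta)^{s_i-\alpha}\int_0^tu_i\,dt'\le\Sigma(0).
\end{equation}
For equal orders, the potential $\Sigma$ was used in \cite{CGV19}. The scaling $u\mapsto r^{2\alpha}u(rx,r^{2\beta}t)$ preserves the size of $\Sigma$, and it preserves the equations of order $\beta$ exactly when their growth rate is $1+\beta/\alpha$. At this rate one needs smallness of some kind. In \cite{FMT20,BDD25} it comes from the H\"older continuity of the time integral, which is proved by comparison with a single parabolic operator. That comparison is not available here, and we use a Liouville lemma instead. The proofs are divided as follows.
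\begin{itemize}
\item Step 1: We prove a version of \eqref{formal} with Bessel potentials. It settles the subcritical rates, and shows that the species of order larger than $\beta$ are negligible at a blow-up.
\item Step 2: A localized duality argument bounds the remaining species pointwise by their time integrals.
\item Step 3: Rescaling at a blow-up gives a non-trivial ancient solution. Its accumulated loss of potential $D$ is bounded and subharmonic for $\La_\alpha$, and it controls the time integral. We show that $D$ cannot be very small at one point and of definite size elsewhere. This forces the ancient solution to vanish.
\item Step 4: For Theorem \ref{Thm:blowup} we reverse Step 1: we prescribe the time integral of $u_1$ and recover the system from it. Choosing the solution first and the reactions afterwards is the method of Pierre and Schmitt \cite{PS00}.
\end{itemize}

\medskip
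\noindent{\bf Organization of the paper.} Section \ref{Sec:prelim} collects local existence and kernel estimates. Theorems \ref{Thm:global} and \ref{Thm:triangular}(i) are proved in Section \ref{Sec:global}, and the blow-up examples are built in Section \ref{Sec:blowup}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item $S_i(t)=e^{-td_i\La_{s_i}}$, $h^s_\sigma$ is the kernel of $e^{-\sigma\La_s}$, and $k_r:=h^\beta_{r^{2\beta}}$.
\item $J=1-\Delta$, $\la z\ra=(1+|z|^2)^{1/2}$, and $Q_r(x,t)=\overline{B_r(x)}\times[t-r^{2\beta},t]$.
\item Convolutions and the norms $\|\cdot\|_1$, $\|\cdot\|_\infty$ refer to the space variable.
\item $C$ and $c$ are positive constants that may change between occurrences, and $A\asymp B$ means $cB\le A\le CB$.
\end{itemize}

\section{Preliminaries}\label{Sec:prelim}

A mild solution of $\pa_tw+d\La_sw=g$, with $g$ bounded, is a bounded continuous function given by Duhamel's formula. It satisfies
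\begin{equation}\label{weak}
\Big[\int w\psi\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\big(g\psi+w(\pa_t\psi-d\La_s\psi)\big)\,dx\,dt
\end{equation}
for every $\psi$ that is $C^1$ in time and has integrable space derivatives up to order two, continuously in time.

\begin{theorem}\label{Thm:local}
Assume \eqref{A1} and \eqref{A2}. Then \eqref{System} has a unique non-negative mild solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\sup_{t<T_{\max}}\|u(t)\|_\infty=\infty$.
\end{theorem}

\begin{proof}
For large $\ell$ we have $f_i+\ell u_i\ge0$ on $\R^n\times[0,R]\times[0,R]^m$. Add $\ell u_i$ to both sides of \eqref{System}, and apply the contraction principle among non-negative, bounded, uniformly continuous functions. The time step depends only on a bound for the data and on the length of the time interval considered.
\end{proof}

We use Bochner's subordination: if $s\le s'$, then $e^{-\sigma\La_s}$ is an average of the operators $e^{-\sigma'\La_{s'}}$, $\sigma'>0$, with respect to a probability measure.

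\begin{lemma}\label{Lem:kernel}
Let $s,s'\in(0,1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|\La_{s'}h^s_\sigma\|_1=C\sigma^{-s'/s}$. If $s<1$ and $l=1,2$, then
\[
h^s_\sigma(z)\asymp\frac{\sigma}{(\sigma^{1/2s}+|z|)^{n+2s}},\qquad
|\nabla^lh^s_\sigma(z)|\le\frac{Ch^s_\sigma(z)}{(\sigma^{1/2s}+|z|)^{l}},\qquad
|\pa_\sigma h^s_\sigma|\le\frac{Ch^s_\sigma}\sigma .
\]
\item If $0\le\kappa\le n+2s$ and $|\nabla^l\phi|\le\la z\ra^{-\kappa}$ for $l=0,1,2$, then $|\La_s\phi|\le C\la z\ra^{-\kappa}$.
\item If $0<\gamma<n$, then $e^{-\sigma\La_s}(r+|\cdot|)^{-\gamma}\le C(r+|\cdot|)^{-\gamma}$ for all $r,\sigma>0$.
\end{enumerate}
In particular, since $\beta<\alpha\le1$,
\begin{equation}\label{kr}
|\La_\alpha k_r|\le Cr^{-2\alpha}k_r,\qquad k_r(z+x)\le C(1+|x|/r)^{n+2\beta}k_r(z).
\end{equation}
\end{lemma}

\begin{proof}
The two-sided bound in (i) is classical \cite{BG60}. The gradient of the kernel equals $-2\pi z$ times the kernel in dimension $n+2$, see \cite{BJ07}, and this gives the bounds on $\nabla^lh^s_\sigma$. The rest of (i) follows by scaling. For (ii) with $s<1$, split the singular integral at distance $1$. Use Taylor's formula in the inner part and $\la\cdot\ra^{-\kappa}*\la\cdot\ra^{-n-2s}\le C\la\cdot\ra^{-\kappa}$ in the outer part. For $s=1$, (iii) follows from $e^{\sigma\Delta}|x|^{-\gamma}\asymp(\sqrt\sigma+|x|)^{-\gamma}$, and subordination gives the other orders.
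\end{proof}

The first part of the next lemma is a known relation between Riesz and Bessel potentials, cf.\ \cite[Chapter V]{Ste70}.

\begin{lemma}\label{Lem:Bessel}
For $0<s\le1$ we have $J^s=\La_s+\cM_s$, where $\cM_s$ is the convolution with a probability measure. For $\kappa>0$, the operator $J^{-\kappa}$ is the convolution with a probability density $j_\kappa$, and
\begin{equation}\label{jlower}
j_{\alpha-\beta}(z)\ge c\,r^{2(\alpha-\beta)}k_r(z)\qquad\text{for }|z|\le1,\ 0<r\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cM_1=I$. For $s<1$, the formula $\lambda^s=c_s\int_0^\infty(1-e^{-\sigma\lambda})\sigma^{-1-s}d\sigma$ gives
\[
\cM_s=c_s\int_0^\infty(1-e^{-\sigma})\sigma^{-1-s}e^{\sigma\Delta}\,d\sigma ,
\]
which has mass one. Next, $j_\kappa=\Gamma(\kappa)^{-1}\int_0^\infty\sigma^{\kappa-1}e^{-\sigma}h^1_\sigma\,d\sigma$. Keeping only $(r+|z|)^2\le\sigma\le2(r+|z|)^2$, we get $j_\kappa(z)\ge c(r+|z|)^{2\kappa-n}$ for $|z|,r\le1$. Since $k_r(z)\le C(r+|z|)^{-n}$, this implies \eqref{jlower}.
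\end{proof}

The following interpolation is in the spirit of \cite{Kan90,FMT20}.

\begin{lemma}\label{Lem:feedback}
Let $w\ge0$ be a mild solution of $\pa_tw+d\La_sw=g$ on $[0,t_0]$, and let $M\ge1$, $p\ge1$, $\lambda>0$. Suppose that $w(0)\le A$, $g\le AM^p$, and $e^{-\tau d\La_s}w(t)\le A\tau^{-\lambda}$ for $t\le t_0$, $0<\tau\le1$. Then
\[
w\le2AM^{p\lambda/(1+\lambda)}\qquad\text{on }\R^n\times[0,t_0].
\]
The exponent is less than $1$ if $\lambda(p-1)<1$.
\end{lemma}

\begin{proof}
Duhamel's formula on $[\max\{0,t-\tau\},t]$ gives $w(t)\le A\tau^{-\lambda}+A\tau M^p$. Take $\tau=M^{-p/(1+\lambda)}$.
\end{proof}

\section{Global existence}\label{Sec:global}

In this section $u$ is the solution of Theorem \ref{Thm:local}, and $T\le T_{\max}$ is finite.

\subsection{Bounds for the time integral of the solution}

\begin{lemma}\label{Lem:time}
Assume \eqref{A1}--\eqref{A3}, and let $\Sigma=J^{-\alpha}|u|$. There is $C_T$ such that $0\le\Sigma\le C_T$ on $\R^n\times[0,T)$ and, pointwise in $\R^n$,
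\begin{equation}\label{timeint}
\sum_{i=1}^md_iJ^{s_i-\alpha}\int_{t_1}^{t_2}u_i\,dt\le\Sigma(t_1)-\Sigma(t_2)+C_T(t_2-t_1),\qquad 0\le t_1<t_2<T .
\end{equation}
Moreover,
\begin{equation}\label{smoothing}
S_i(\tau)u_i(t)\le C_T\tau^{-\alpha/s_i}\qquad\text{for }t<T,\ 0<\tau\le1 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:Bessel}, $J^{-\alpha}\La_{s_i}=J^{s_i-\alpha}-\cM_{s_i}J^{-\alpha}$. Take $\psi=J^{-\alpha}\phi$ in \eqref{weak}, with $\phi\in C_c^\infty(\R^n)$, and add the equations. All the resulting terms are continuous, so we obtain pointwise
\begin{align*}
\Sigma(t_2)+\sum_id_iJ^{s_i-\alpha}\int_{t_1}^{t_2}u_i\,dt
&=\Sigma(t_1)+\int_{t_1}^{t_2}\sum_i\big(d_i\cM_{s_i}J^{-\alpha}u_i+J^{-\alpha}f_i\big)\,dt\\
&\le\Sigma(t_1)+C\int_{t_1}^{t_2}\big(1+\|\Sigma(t)\|_\infty\big)\,dt .
\end{align*}
Here we used \eqref{A3} and $0\le J^{-\alpha}u_i\le\Sigma$. The sum on the left is non-negative because $s_i\le\alpha$. Gronwall's inequality bounds $\Sigma$, and \eqref{timeint} follows. Finally,
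\[
S_i(\tau)u_i=(\La_\alpha+\cM_\alpha)S_i(\tau)J^{-\alpha}u_i,
\]
so \eqref{smoothing} follows from Lemma \ref{Lem:kernel}(i).
\end{proof}

\begin{remark}\label{Rem:L1}
Since $j_\alpha\ge c$ on $B_1$, the bound on $\Sigma$ gives $\sup_x\int_{B_1(x)}|u|\le C_T$. Hence $S_i(\tau)u_i\le C_T\tau^{-n/2s_i}$, and Lemma \ref{Lem:feedback} yields global existence if $p_i<1+2s_i/n$ for all $i$.
\end{remark}

\subsection{Duality method}

The first estimate is a mean value inequality in which the source is needed only locally.

\begin{lemma}\label{Lem:dual}
Let $w\ge0$ be a mild solution of $\pa_tw+d\La_\beta w=g$ on $\R^n\times[t-r^{2\beta},t]$. Then, with $C=C(n,\beta,d)$,
\[
w(x,t)\le r^{2\beta}\sup_{Q_r(x,t)}g_++Cr^{-2\beta}\int_{t-r^{2\beta}}^t(k_r*w)(x,t')\,dt' .
\]
\end{lemma}

\begin{proof}
By scaling we may take $r=1$ and $(x,t)=(0,0)$. For $0<\eps<1$, the function $h(z,t')=h^\beta_{d(\eps-t')}(z)$ solves the dual equation $\pa_{t'}h-d\La_\beta h=0$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $Q_{1/2}(0,0)$, and zero if $|z|\ge1$ or $t'\le-1$. Put $\psi=\zeta h$. Then
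\[
\pa_{t'}\psi-d\La_\beta\psi=-(\pa_{t'}-d\La_\beta)\big[(1-\zeta)h\big].
\]
By Lemma \ref{Lem:kernel}(i), the function $(1-\zeta)h$, its time derivative and its first two space derivatives are bounded by $C\la z\ra^{-n-2\beta}$ for $-1\le t'\le0$, uniformly in $\eps$. Lemma \ref{Lem:kernel}(ii) then gives $|\pa_{t'}\psi-d\La_\beta\psi|\le Ck_1$. Insert $\psi$ into \eqref{weak}, use $\int\psi\,dz\le1$, and let $\eps\to0$.
\end{proof}

The second estimate improves \eqref{smoothing} for triangular systems.

\begin{lemma}\label{Lem:dualtri}
Under the assumptions of Theorem \textup{\ref{Thm:triangular}(i)}, we have for $t<T$ and $0<\tau\le1$
\[
u_1(t)\le C_T,\qquad S_2(\tau)u_2(t)\le C_T\tau^{1-\alpha/\beta}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $f_1\le L(1+u_1)$ and Gronwall's inequality. For the second, let $\psi(z,t')=e^{L(t-t')}h^\beta_{d_2(\tau+t-t')}(x-z)$, so that $\pa_{t'}\psi-d_2\La_\beta\psi=-L\psi$. Use $\psi$ in \eqref{weak} for both equations and add. By \eqref{A3} and Lemma \ref{Lem:kernel}(i),
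\begin{align*}
S_2(\tau)(u_1+u_2)(x,t)&\le C_T+\int_0^t\!\!\int u_1\,(d_2\La_\beta-d_1\La_\alpha)\psi\,dz\,dt'\\
&\le C_T+C_T\int_\tau^{\tau+T}\big(\sigma^{-1}+\sigma^{-\alpha/\beta}\big)\,d\sigma\le C_T\tau^{1-\alpha/\beta}.\qedhere
\end{align*}
\end{proof}

\subsection{A Liouville lemma}

In this subsection $p=1+\beta/\alpha$, so that $2\alpha p=2\alpha+2\beta$. We need two standard facts about bounded functions on $\R^n$; see \cite[Section 2]{RS14} for $\alpha<1$.
\begin{itemize}
\item If $D_j$ is bounded in $L^\infty(\R^n)$ and $\La_\alpha D_j$ is bounded in $L^\infty(B)$ for an open ball $B$, then the $D_j$ are equicontinuous on compact subsets of $B$.
\item If $D$ is bounded and $\La_\alpha D=0$ in an open set, then $D$ is smooth there.
\end{itemize}

\begin{lemma}\label{Lem:Liouville}
Let $U,V,D$ be bounded, non-negative, measurable functions on $\R^n\times(-\infty,0]$. Suppose that $D$ is continuous in $x$ and non-decreasing in $t$, and that $D(0,t)\to0$ as $t\to-\infty$. Suppose also that, for all $x\in\R^n$, $t\le0$ and $r>0$,
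\begin{align}
&\La_\alpha D(\cdot,t)=-V(\cdot,t)\ \text{ in the sense of distributions},\qquad V(\cdot,t)\le U(\cdot,t)\ \text{ a.e.},\label{H1}\\
&\int_{-\infty}^t(k_r*V)(x,t')\,dt'\le C_0r^{2\beta-2\alpha}D(x,t),\label{H2}\\
&U(x,t)\le C_0r^{2\beta}\sup_{Q_r(x,t)}U^p+C_0r^{-2\beta}\int_{t-r^{2\beta}}^t(k_r*V)(x,t')\,dt' .\label{H3}
\end{align}
Then $U\equiv0$.
\end{lemma}

\begin{proof}
Conditions \eqref{H1}--\eqref{H3} are preserved, with the same $C_0$, by translations and by the scaling
\begin{equation}\label{scaling}
(U,V,D)\mapsto\big(\rho^{2\alpha}U,\ \rho^{2\alpha}V,\ D\big)(\rho x,\rho^{2\beta}t).
\end{equation}
Put $\mu(x,t,r)=(k_r*D)(x,t)$. This function is non-decreasing in $t$. It is also non-decreasing in $r$. Indeed, \eqref{H1} gives $e^{-\sigma\La_\alpha}D\ge D$, hence $e^{-\sigma\La_\beta}D\ge D$ by subordination, and the semigroup property applies.

\medskip
\noindent\textbf{Step 1: regularity where $\mu$ is small.} We claim that there are $\eps_0,\Theta>0$, depending only on $n,\alpha,\beta,C_0$, such that
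\begin{equation}\label{epsreg}
\mu(y,t,\rho)\le\eps_0\quad\Longrightarrow\quad U\le\Theta\rho^{-2\alpha}\ \text{ on }B_{\rho/2}(y)\times(-\infty,t].
\end{equation}
We may assume $y=0$ and $\rho=1$. Let $|x|\le1$, $t'\le t$ and $r\le1$. By \eqref{H1}, \eqref{kr} and the monotonicity of $\mu$,
\[
(k_r*V)(x,t')=-\big((\La_\alpha k_r)*D\big)(x,t')\le Cr^{-2\alpha}\mu(x,t,1)\le Cr^{-2\alpha}\mu(0,t,1).
\]
Thus \eqref{H3} gives
\begin{equation}\label{local}
U(x,t')\le C_0r^{2\beta}\sup_{Q_r(x,t')}U^p+C_1\eps_0r^{-2\alpha}.
\end{equation}
Choose $\kappa$, $\eps_0$ and $\Theta$, in this order, so that
\[
2^pC_0\kappa^{2\beta}=\tfrac14,\qquad C_1\eps_0\kappa^{-2\alpha}=\tfrac14,\qquad
\kappa\,\Theta^{-1/2\alpha}\sum_{l\ge0}2^{-l/2\alpha}=\tfrac12 .
\]
Suppose that $N:=U(x,t')>\Theta$, and take $r=\kappa N^{-1/2\alpha}$. If $U\le2N$ on $Q_r(x,t')$, then \eqref{local} reads $N\le N/2$, which is absurd. So $Q_r(x,t')$ contains a point where $U>2N$. If $|x|<1/2$, we can repeat this doubling argument (cf.\ \cite{PQS07}) indefinitely, since the choice of $\Theta$ keeps all the points in $B_1$. This contradicts the boundedness of $U$ and proves \eqref{epsreg}.

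\medskip
\noindent\textbf{Step 2: $\mu$ is small on all scales at some time.} We claim that there is $t_*\le0$ with $\mu(0,t_*,\rho)\le\eps_0$ for all $\rho>0$.

Suppose not, and let $t_j\to-\infty$. As $\rho\to0$, the continuous function $\mu(0,t_j,\rho)$ tends to $D(0,t_j)$, and $D(0,t_j)\to0$. So for large $j$ there is $\rho_j$ with $\mu(0,t_j,\rho_j)=\eps_0/2$. Move $t_j$ to $0$ and apply \eqref{scaling} with $\rho=\rho_j$. Call the new functions $U_j,V_j$, and let $D_j(x)=D(\rho_jx,t_j)$. Then
\[
D_j(0)\to0,\qquad (k_1*D_j)(0)=\eps_0/2 .
\]
Along a subsequence, $D_j\to\bar D\ge0$ weakly-$*$ in $L^\infty(\R^n)$. Then $k_r*D_j\to k_r*\bar D$ pointwise, so $k_r*\bar D$ is non-decreasing in $r$. We fix the representative
\[
\bar D(y)=\inf_{r>0}(k_r*\bar D)(y)=\lim_{r\to0}(k_r*\bar D)(y),
\]
which is upper semicontinuous. Since $(k_1*\bar D)(0)=\eps_0/2$, the function $\bar D$ is not zero almost everywhere, and the open set $G=\{\bar D<\eps_0\}$ contains $0$.

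Let $y\in G$, and choose $\rho$ with $(k_\rho*\bar D)(y)<\eps_0$. For large $j$, \eqref{epsreg} gives $U_j\le\Theta\rho^{-2\alpha}$ on $B_{\rho/2}(y)\times(-\infty,0]$. Let $x\in B_{\rho/4}(y)$ and $r\le\rho/4$. We apply \eqref{H3}, move the centre of $k_r$ to the origin by \eqref{kr}, and use the bound \eqref{H2} for the time integral at the origin. This gives
\[
U_j(x,0)\le C_0r^{2\beta}(\Theta\rho^{-2\alpha})^p+C(r,\rho,y)\,D_j(0).
\]
Let $j\to\infty$ and then $r\to0$. It follows that $U_j(\cdot,0)\to0$ uniformly on $B_{\rho/4}(y)$, and hence so does $\La_\alpha D_j=-V_j(\cdot,0)$. By the two facts recalled above, $D_j\to\bar D$ locally uniformly in $G$, and $\bar D$ is smooth in $G$ with
\[
\La_\alpha\bar D=0\ \text{ in }G,\qquad\bar D(0)=0 .
\]

If $\alpha<1$, the equation at the origin reads $\int\bar D(z)|z|^{-n-2\alpha}dz=0$. Then $\bar D=0$ almost everywhere, a contradiction.

If $\alpha=1$, let $B$ be the largest open ball centred at $0$ and contained in $G$. The strong minimum principle gives $\bar D=0$ in $B$. Hence $B\ne\R^n$, and there is $y\in\pa B$ with $\bar D(y)\ge\eps_0$. The kernel $k_r$ is radial, so $\int_Bk_r(y-z)\,dz\to1/2$ as $r\to0$. By upper semicontinuity,
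\[
\bar D(y)=\lim_{r\to0}(k_r*\bar D)(y)\le\tfrac12\bar D(y),
\]
again a contradiction. The claim is proved.

\medskip
\noindent\textbf{Step 3: conclusion.} Letting $\rho\to\infty$ in \eqref{epsreg}, we get $U=0$ for $t\le t_*$. Let $N(t)$ be the supremum of $U$ over $\R^n\times(-\infty,t]$, and fix $r$ with $C_0r^{2\beta}N(0)^{p-1}\le1/2$. Then \eqref{H3} and $V\le U$ give $N(t)\le2C_0r^{-2\beta}\int_{t_*}^tN\,dt'$ for $t\ge t_*$. Hence $N\equiv0$.
\end{proof}

\subsection{The proofs of Theorems \ref{Thm:global} and \ref{Thm:triangular}(i)}

\begin{proof}[Proof of Theorem \ref{Thm:global}]
Suppose that $T=T_{\max}<\infty$, and put $p=1+\beta/\alpha$. By Theorem \ref{Thm:local} there are $x_j\in\R^n$ and $t_j\to T$ such that
\[
M_j:=\sup_{\R^n\times[0,t_j]}|u|\to\infty,\qquad|u|(x_j,t_j)\ge M_j/2 .
\]
Let $r_j=M_j^{-1/2\alpha}$, and take $\Sigma$ and $C_T$ from Lemma \ref{Lem:time}. For $-t_jr_j^{-2\beta}\le t\le0$, define
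\[
u^j(x,t)=r_j^{2\alpha}u(x_j+r_jx,\,t_j+r_j^{2\beta}t),\qquad
\Sigma^j(x,t)=\Sigma(x_j+r_jx,\,t_j+r_j^{2\beta}t)-C_T(t_j+r_j^{2\beta}t).
\]
Then $|u^j|\le1$ and $|u^j|(0,0)\ge1/2$. If $s_i>\beta$, then \eqref{growth}, \eqref{smoothing} and Lemma \ref{Lem:feedback} with $\lambda=\alpha/s_i$ show that $u_i=o(M_j)$ on $\R^n\times[0,t_j]$. That is,
\begin{equation}\label{negligible}
u^j_i\to0\ \text{ uniformly},\qquad\text{if }s_i>\beta .
\end{equation}
We now construct functions $U,V,D$ as in Lemma \ref{Lem:Liouville}.

\medskip
\noindent\textbf{The limit of the potentials.} The $\Sigma^j$ are uniformly bounded, and non-increasing in $t$ by \eqref{timeint}. Since $\La_\alpha\Sigma=|u|-\cM_\alpha\Sigma$,
\begin{equation}\label{potential}
\La_\alpha\Sigma^j=|u^j|+O(r_j^{2\alpha})\qquad\text{uniformly}.
\end{equation}
Thus $J^\alpha\Sigma^j$ is uniformly bounded. As $j_\alpha\in L^1$, the $\Sigma^j$ are equicontinuous in $x$, uniformly in $t$. By Helly's theorem, a subsequence converges at every point of $\R^n\times(-\infty,0]$ to a bounded function $\Sigma^\infty$. This limit is non-increasing in $t$, and equicontinuous in $x$. By \eqref{potential}, for every $t\le0$,
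\[
|u^j(t)|\to V(t):=\La_\alpha\Sigma^\infty(t)\qquad\text{weakly-$*$ in }L^\infty(\R^n).
\]
We take a jointly measurable version of $V$, and set
\[
D(x,t)=\Sigma^\infty(x,-\infty)-\Sigma^\infty(x,t).
\]
Then $D$ is bounded, non-negative, continuous in $x$ and non-decreasing in $t$, and it tends to $0$ as $t\to-\infty$.

\medskip
\noindent\textbf{The time integral.} Fix $r>0$. In \eqref{timeint} keep only the species with $s_i=\beta$, and use \eqref{jlower} with the radius $rr_j$. After rescaling we get, for $t''<t\le0$ and large $j$,
\[
\sum_{s_i=\beta}\int_{t''}^t\int_{|z|\le1/r_j}k_r(z)\,u_i^j(x-z,t')\,dz\,dt'\le Cr^{2\beta-2\alpha}\big(\Sigma^j(x,t'')-\Sigma^j(x,t)\big).
\]
Let $j\to\infty$, using \eqref{negligible}, and then $t''\to-\infty$. This gives \eqref{H2}.

Let $\phi\in C_c^\infty(\R^n)$. By \eqref{H2}, the function $t\mapsto\int V(t)\phi\,dx$ is integrable on $(-\infty,0)$. As $t\to-\infty$ it converges to $\int\Sigma^\infty(\cdot,-\infty)\La_\alpha\phi\,dx$, so this limit is zero. Therefore $\La_\alpha D=-V$.

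\medskip
\noindent\textbf{The pointwise bound.} Let $U$ be the upper relaxed limit of $|u^j|$, as in \cite{BP87}:
\[
U(x,t)=\sup\Big\{\limsup_{j\to\infty}|u^j|(y_j,\tau_j):\ (y_j,\tau_j)\to(x,t),\ \tau_j\le0\Big\}.
\]
This function is upper semicontinuous, $0\le U\le1$, and $U(0,0)\ge1/2$. Fatou's lemma gives $V(t)\le U(t)$ almost everywhere, so \eqref{H1} holds. If $s_i=\beta$, then \eqref{A4}, \eqref{growth} and $2\alpha p=2\alpha+2\beta$ give
\[
\pa_tu_i^j+d_i\La_\beta u^j_i\le2K\big(r_j^{2\alpha+2\beta}+|u^j|^p\big).
\]
Apply Lemma \ref{Lem:dual} to these species and \eqref{negligible} to the others. For fixed $r$ and $(y_j,\tau_j)\to(x,t)$,
\[
|u^j|(y_j,\tau_j)\le o(1)+Cr^{2\beta}\sup_{Q_r(y_j,\tau_j)}|u^j|^p+Cr^{-2\beta}\int_{\tau_j-r^{2\beta}}^{\tau_j}(k_r*|u^j|)(y_j,t')\,dt' .
\]
Since $Q_r(x,t)$ is compact, the upper limit of the supremum is at most $\sup_{Q_r(x,t)}U^p$. The last term converges by the weak-$*$ convergence of $|u^j(t')|$ and dominated convergence. This proves \eqref{H3}.

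Lemma \ref{Lem:Liouville} now gives $U\equiv0$, which contradicts $U(0,0)\ge1/2$. Hence $T_{\max}=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{Thm:triangular}(i)}]
Let $t_0<T$ and $M=1+\sup_{\R^n\times[0,t_0]}u_2$. By Lemma \ref{Lem:dualtri} and \eqref{triangular}, $f_2\le C_TM^p$ on $[0,t_0]$, and Lemma \ref{Lem:feedback} applies to $u_2$ with $\lambda=\alpha/\beta-1$. The condition $\lambda(p-1)<1$ is equivalent to $p<p_\sharp$. Thus $M\le1+C_TM^{1-c}$ for some $c>0$, and $M$ is bounded independently of $t_0$. Theorem \ref{Thm:local} concludes the proof.
\end{proof}

\section{Finite time blow-up}\label{Sec:blowup}

In this section $m=2$, $s_1=\alpha$ and $s_2=\beta$. We fix two smooth functions with values in $[0,1]$. The function $\chi$ on $\R^n$ is radial and non-increasing, equals $1$ on $B_1$, and is supported in $B_2$. The function $\varphi$ on $\R$ vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$.

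\subsection{The proof of Theorem \ref{Thm:blowup}}

Choose $\gamma$ and $\theta$ such that
\begin{equation}\label{parameters}
0<\gamma<\min\{n,2\alpha\},\qquad2\beta<\theta<2\alpha,\qquad1+\theta/\gamma\le p,
\end{equation}
and put $\omega=2\alpha-\gamma\in(0,2\alpha)$. The next lemma provides the profile of the time integral of $u_1$.

\begin{lemma}\label{Lem:profile}
There is a smooth radial function $W$, equal to $|y|^\omega$ for $|y|\ge2$, such that $H:=y\cdot\nabla W-\omega W$ and $F:=-\La_\alpha W$ satisfy
\[
H\ge0,\qquad\operatorname{supp}H\subset\overline{B_2},\qquad F\asymp\la y\ra^{-\gamma},\qquad|\La_\beta F|\le C\la y\ra^{-\gamma}.
\]
\end{lemma}

\begin{proof}
The formula for the fractional Laplacian of a power (see \cite{Kwa19}) gives
\[
-\La_\alpha|y|^\omega=c_0|y|^{-\gamma},\qquad
c_0=-4^\alpha\frac{\Gamma(\frac{n+\omega}2)\,\Gamma(\frac\gamma2)}{\Gamma(-\frac\omega2)\,\Gamma(\frac{n-\gamma}2)}>0 .
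\]
Since $\omega<2$, there is a convex, strictly increasing function $\Psi$, smooth on $(0,\infty)$, with $\Psi(\xi)=\Psi(0)+\xi^{2/\omega}$ near $0$ and $\Psi(\xi)=\xi$ for $\xi\ge1$. Then $w=\Psi(|y|^\omega)$ is smooth. By convexity,
\[
-\La_\alpha w\ge c_0\Psi'(|y|^\omega)|y|^{-\gamma}>0\qquad\text{for }y\ne0 .
\]
Also $-\La_\alpha w(0)>0$, because $0$ is a non-degenerate global minimum point of $w$. Hence $-\La_\alpha w\ge c_1\la y\ra^{-\gamma}$ for some $c_1>0$. The same bound holds for $w_\delta=\delta^\omega w(\cdot/\delta)$, $0<\delta\le1$.

By Lemma \ref{Lem:kernel}(ii) we can fix $\eta>0$ with $\eta|\La_\alpha\chi|\le\frac{c_1}2\la y\ra^{-\gamma}$. Let $W=w_\delta-\eta\chi$. Then $F\ge\frac{c_1}2\la y\ra^{-\gamma}$, and
\[
H=\delta^\omega(y\cdot\nabla w-\omega w)(\cdot/\delta)+\eta(\omega\chi-y\cdot\nabla\chi).
\]
The first term is $O(\delta^\omega)$ and vanishes outside $B_\delta$. The second is non-negative and equals $\eta\omega$ on $B_1$. So $H\ge0$ if $\delta$ is small. Finally, $F$ is smooth and $W-|y|^\omega$ has compact support, so $|\nabla^lF|\le C\la y\ra^{-\gamma}$ for $l\le2$. Lemma \ref{Lem:kernel}(ii) bounds $\La_\beta F$.
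\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:blowup}]
Let $T\in(0,1)$ be small. For $0\le t<T$ put
\[
r=r(t)=(T-t)^{1/\theta},\qquad y=x/r,\qquad\Omega(x,t)=(r^2+|x|^2)^{-\gamma/2}=r^{-\gamma}\la y\ra^{-\gamma}.
\]

\noindent\textbf{The singular pair.} Define
\[
\tilde u_1=\pa_t\big[r^\omega W(y)\big]=\theta^{-1}r^{\omega-\theta}H(y)\ge0,\qquad g=-(\pa_t+d_1\La_\alpha)\tilde u_1 .
\]
The function $v=d_1r^{-\gamma}F(y)-\tilde u_1$ satisfies $\pa_tv=g$, because $r^{-\gamma}F(y)=-\La_\alpha[r^\omega W(y)]$. Since $\tilde u_1\le Cr^{2\alpha-\theta}\Omega$ and $\theta<2\alpha$, Lemma \ref{Lem:profile} gives, for small $T$,
\[
v\asymp\Omega,\qquad|\La_\beta v|\le Cr^{-2\beta}\Omega .
\]
Now let
\[
\tilde u_2(t)=v(t)-d_2\int_0^tS_2(t-t')\La_\beta v(t')\,dt',\qquad\text{so that}\quad(\pa_t+d_2\La_\beta)\tilde u_2=g .
\]
By Lemma \ref{Lem:kernel}(iii) and the monotonicity of $\Omega$ in $t$,
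\[
|\tilde u_2-v|\le C\,\Omega\int_0^tr(t')^{-2\beta}dt'\le CT^{1-2\beta/\theta}\,\Omega .
\]
Since $\theta>2\beta$, we get $\tilde u_2\ge c_2\Omega$ for some $c_2>0$ when $T$ is small. Moreover, $H\in C_c^\infty$ and $\gamma+\theta<n+2\alpha$, so
\begin{equation}\label{gbound}
|g|\le Cr^{-\gamma-\theta}\la y\ra^{-n-2\alpha}\le C\,\Omega^{1+\theta/\gamma}.
\end{equation}

\noindent\textbf{Removing the tail.} Fix $\kappa>0$ with $\kappa(n+2\alpha)<n+2\alpha-\gamma-\theta$, and let $\hat g=g\,\chi(x/r^\kappa)$. By the first bound in \eqref{gbound}, $|g-\hat g|\le C$ with $C$ independent of $T$. Set
\[
u_1=2+\tilde u_1+\int_0^tS_1(t-t')(g-\hat g)\,dt',\qquad u_2=2+\tilde u_2-\int_0^tS_2(t-t')(g-\hat g)\,dt' .
\]
For small $T$,
\[
(\pa_t+d_1\La_\alpha)u_1=-\hat g,\qquad(\pa_t+d_2\La_\beta)u_2=\hat g,\qquad u_1\ge1,\qquad u_2\ge1+c_2\Omega .
\]
These functions are smooth and bounded on $\R^n\times[0,t]$ for each $t<T$, and $u_2(0,t)\to\infty$ as $t\to T$.

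\medskip
\noindent\textbf{The nonlinearity.} For $\xi\in\R_+^2$ define
\[
f(x,t,\xi)=\hat g(x,t)\,\varphi(\xi_1)\,\varphi\Big(\frac{\xi_2}{c_2\Omega(x,t)}\Big)\quad\text{if }t<T,\qquad f=0\quad\text{if }t\ge T .
\]
If $x\ne0$, then $\hat g$ vanishes near $(x,T)$. Near $(0,T)$ the last factor vanishes for bounded $\xi_2$. Thus $f$ is smooth, and it is supported in $|x|\le2$, so \eqref{A1} holds. It vanishes if $\xi_1=0$ or $\xi_2=0$, which gives \eqref{A2}. On its support $\Omega\le2\xi_2/c_2$, so \eqref{gbound} and \eqref{parameters} give $|f|\le K(1+\xi_2^p)$. Finally $f(x,t,u(x,t))=\hat g(x,t)$. Hence $u$ solves \eqref{System} with $f_1=-f$, $f_2=f$, and $T_{\max}=T$.
\end{proof}

\begin{remark}\label{Rem:autonomous}
The function $f$ depends on $x$ only through $|x|^2$, and it vanishes for $|x|\ge2$ and for $t\ge T$. Add two species of order $\beta$ with $d_3=d_4=1$, namely $u_3=h^\beta_{1+t}(x)$ with $f_3=0$, and $u_4=e^{-t}$ with $f_4=-u_4$. The derivative of $u_3$ with respect to $|x|^2$ is negative. So $\min\{|x|^2,4\}$ and $\min\{t,T\}$ can be written as Lipschitz functions of $(u_3,u_4)$ for $t\le T$. Substituting them into $f$ gives an autonomous, locally Lipschitz system of four species, with $\sum_if_i\le0$ and growth rate $p$, that blows up.
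\end{remark}

\subsection{The proof of Theorem \ref{Thm:triangular}(ii)}

Put $\lambda=\alpha/\beta-1$ and $\nu=n/(2\alpha)>1$, so that $p_\sharp=1+1/\lambda$. Let $T\in(0,1)$, and for $t<T$ put
\[
\tau=T-t,\qquad y=\tau^{-1/2\beta}x,\qquad z=|y|^2 .
\]
Radial functions of $y$ will be regarded as functions of $z$. Fix a non-zero, radial, non-increasing $G\in C_c^\infty(B_1)$, and let $g(x,t)=\tau^{-1-\lambda}G(y)$. With a constant $A$ to be chosen, define
\begin{equation}\label{pair}
u_1(t)=A-\int_0^tS_1(t-t')g(t')\,dt',\qquad u_2(t)=\int_{-\infty}^tS_2(t-t')g(t')\,dt' .
\end{equation}
These functions solve the two equations with right-hand sides $-g$ and $g$. The substitution $T-t'=\tau\sigma$ gives
\[
u_2=\tau^{-\lambda}V(z),\qquad V=\int_1^\infty\sigma^{-1-\lambda}S_2(\sigma-1)\big[G(\sigma^{-1/2\beta}\,\cdot\,)\big]\,d\sigma ,
\]
where $V$ is smooth, positive and bounded. The substitution $t-t'=\tau^{1+\lambda}\ell$ gives $u_1=A-Y(z,\tau)$, where
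\[
Y=\int_0^{\ell_*}S_1(\ell)G_\rho\,d\ell,\qquad G_\rho=\rho^{-2\alpha}G(\cdot/\rho),\qquad\rho=(1+\tau^\lambda\ell)^{1/2\beta},\qquad\ell_*=\frac{T-\tau}{\tau^{1+\lambda}} .
\]
We first show that $Y$ is almost independent of $\tau$.

\begin{lemma}\label{Lem:Y}
Let $Y_0=\int_0^\infty S_1(\ell)G\,d\ell$. There are $C,c>0$ such that, for small $T$ and $0<\tau\le T/2$,
\[
0\le Y\le C,\qquad\pa_zY\le0\ \text{ for }z\ge0,\qquad\pa_zY\le-c\ \text{ for }0\le z\le4 .
\]
Moreover, $\|Y-Y_0\|_\infty+\|\tau\pa_\tau Y\|_\infty\to0$ as $T\to0$, uniformly in $0<\tau\le T/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:kernel}(i) (or the Gaussian kernel if $\alpha=1$),
\[
\|S_1(\ell)G_\rho\|_\infty\le CE(\ell),\qquad E(\ell):=\min\big\{1,(1+\tau^\lambda\ell)^{(1+\lambda)(\nu-1)}\ell^{-\nu}\big\}.
\]
The same bound holds for $\rho\pa_\rho G_\rho$ in place of $G_\rho$. We have $\ell_*\ge\tau^{-\lambda}$. For $\ell\le\tau^{-\lambda}$ we have $E(\ell)\le C\min\{1,\ell^{-\nu}\}$, which is integrable. For the remaining range, a direct integration gives
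\begin{equation}\label{far}
\int_{\tau^{-\lambda}}^{\ell_*}E\,d\ell+\ell_*E(\ell_*)\le C\big(\tau^{\lambda(1+\lambda)}\ell_*^\lambda\big)^{\nu-1}\le CT^{\lambda(\nu-1)} .
\end{equation}
So $Y\le C$. For fixed $\ell$ we have $\rho\to1$ as $T\to0$, so dominated convergence gives $Y\to Y_0$ uniformly. Next, $|\tau\pa_\tau\rho|\le C\rho\min\{1,\tau^\lambda\ell\}$ and $|\tau\pa_\tau\ell_*|\le C\ell_*$. Together with \eqref{far}, this yields
\[
|\tau\pa_\tau Y|\le C\int_0^\infty\min\{1,T^\lambda\ell\}\min\{1,\ell^{-\nu}\}\,d\ell+CT^{\lambda(\nu-1)}\to0 .
\]
Finally, on radial functions $\pa_z$ turns the Laplacian of $\R^n$ into that of $\R^{n+2}$. By subordination, $-\pa_zS_1(\ell)G_\rho$ is therefore the corresponding flow in $\R^{n+2}$ applied to $-\pa_zG_\rho\ge0$. So it is positive and continuous for $\ell>0$. For small $T$ and $\ell\le1$ we have $\rho\in[1,2]$. Keeping only $\ell\in[1/2,1]$ in the integral gives $\pa_zY\le-c$ on $[0,4]$.
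\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{Thm:triangular}(ii)}]
Choose $A$ so that $u_1\ge1$ for $\tau\le T/2$. We have
\[
g=u_2^{p_\sharp}\,\Gamma_0(z),\qquad\Gamma_0:=G/V^{p_\sharp},
\]
where $\Gamma_0$ is smooth, non-negative, and zero for $z\ge1$. It remains to express $z$ through $(u_1,u_2)$.

Let $\xi_0=(T/2)^{-\lambda}\sup V$. For $0\le z\le4$ and $\xi_2\ge\xi_0$, define
\[
\tau(z,\xi_2)=\big(V(z)/\xi_2\big)^{1/\lambda}\le T/2,\qquad\Upsilon(z,\xi_2)=A-Y\big(z,\tau(z,\xi_2)\big).
\]
By Lemma \ref{Lem:Y} we can fix $T$ so small that
\begin{gather}
\pa_z\Upsilon=-\pa_zY-\frac{V'}{\lambda V}\,\tau\pa_\tau Y\ge\frac c2,\notag\\
Y(4,\tau)\le Y(1,\tau')\qquad\text{for all }\tau,\tau'\in(0,T/2].\label{separate}
\end{gather}
Let $Z(\xi_1,\xi_2)\in[0,4]$ be the solution of $\Upsilon(Z,\xi_2)=\xi_1$. If there is none, let $Z=0$ when $\xi_1<\Upsilon(0,\xi_2)$ and $Z=4$ when $\xi_1>\Upsilon(4,\xi_2)$. Then $Z$ is locally Lipschitz, and non-decreasing in $\xi_1$. Set
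\[
f(\xi_1,\xi_2)=\min\{\xi_1,1\}\,\varphi\Big(\frac{\xi_2}{2\xi_0}\Big)\,\xi_2^{p_\sharp}\,\Gamma_0\big(Z(\xi_1,\xi_2)\big),
\]
with $f=0$ for $\xi_2\le\xi_0$. This function is locally Lipschitz, and $0\le f\le K\xi_1\xi_2^{p_\sharp}$.

Choose $t_1\in[T/2,T)$ such that $u_2\ge2\xi_0$ whenever $z\le1$ and $t\ge t_1$. We check that $f(u_1,u_2)=g$ for $t_1\le t<T$.
\begin{itemize}
\item If $u_2\le\xi_0$, then $z>1$, and both sides vanish.
\item If $u_2>\xi_0$ and $z\le4$, then $\tau(z,u_2)=\tau$, so $Z(u_1,u_2)=z$. For $z\le1$ both cut-off factors equal $1$, and for $z>1$ both sides vanish.
\item If $u_2>\xi_0$ and $z>4$, then $u_1\ge A-Y(4,\tau)\ge\Upsilon(1,u_2)$ by \eqref{separate}. So $Z\ge1$, and both sides vanish.
\end{itemize}
Thus the pair \eqref{pair}, started at time $t_1$, solves \eqref{System} with $f_1=-f$, $f_2=f$ and smooth, positive, bounded data. It blows up at time $T$, since $u_2(0,t)=V(0)(T-t)^{-\lambda}$.
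\end{proof}

\end{document}
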